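\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{corI}{Corollary I}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\mt}{\overline{M}}
\newcommand{\mh}{\widehat{M}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Calabi--Cheng--Yau theorem in Lorentzian products]{The Calabi--Cheng--Yau theorem\\ in Lorentzian products}
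\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein problem for maximal hypersurfaces is solved, in every dimension, for the Lorentzian products $(M\times\R,\,g_M-dt^2)$ in which $M$ is complete and has non-negative Ricci curvature. No further bound on the gradient or on the curvature is assumed. Every entire maximal graph is shown to be asymptotic to a harmonic function of linear growth, and all these graphs are totally geodesic if and only if all such harmonic functions are affine. In this case, which includes non-negative sectional curvature, every entire spacelike graph of constant mean curvature is complete.

The proofs rest on the fact that the parallel hypersurfaces of a maximal graph assemble into a superharmonic function on the Riemannian half-space $M\times(0,\infty)$. An example with positive Ricci curvature shows that the Bernstein property can fail already when $\dim M=3$.
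\end{abstract}

\maketitle

\section{Introduction}

Spacelike hypersurfaces of constant mean curvature provide the natural slicings of a spacetime, and their global theory starts with two facts about Lorentz--Minkowski space $\LL^{n+1}$. Every entire spacelike graph of constant mean curvature is complete, and every entire maximal graph is a hyperplane. Both are due to Cheng and Yau \cite{CY2}, after Calabi \cite{Ca2} had obtained the second one for $n\le4$.

The simplest curved setting for these questions is a product $\mt=M\times\R$, $\bar g=g_M-dt^2$, over a complete Riemannian manifold $(M^n,g_M)$. The graph of $u\in C^\infty(M)$ is spacelike with constant mean curvature $H$ when
\begin{equation}\label{e_cmc}
|\nabla u|<1,\qquad \di\Big(\frac{\nabla u}{W}\Big)=H,\qquad\text{where } W:=\sqrt{1-|\nabla u|^2},
\end{equation}
and it is \emph{maximal} when $H=0$. It is totally geodesic exactly when $u$ is \emph{affine}, that is, $\nabla^2u=0$. Some curvature hypothesis is needed, since both facts fail over the hyperbolic plane \cite{AA}. The natural one is $\Ric_M\ge0$, which is the timelike convergence condition for $\mt$.

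For $n=2$, Albujer and Al\'ias \cite{AA} proved under this hypothesis that entire maximal graphs are totally geodesic. Their argument relies on parabolicity. In higher dimensions, the results known to us require additional assumptions, such as completeness of the hypersurface or some control of its hyperbolic angle or of its height, usually together with a lower bound for the sectional curvature. See for instance Li and Salavessa \cite{LSa}, de Lima and Lima \cite{LL}, and the half-space theorems of Colombo, Pelegr\'in and Rigoli \cite{CPR}. The difficulty is that \eqref{e_cmc} is not uniformly elliptic as $W\to0$. In their study of translating solitons, Ferrer, Mart\'in and S\'anchez \cite{FMS} relaxed uniform ellipticity to a \emph{primary bound},
\begin{equation}\label{e_primary}
\frac1W\le G(r),\qquad G \text{ continuous and nondecreasing},\qquad \int_0^\infty\frac{dR}{G(R)}=\infty,
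\end{equation}
where $r$ is the distance in $M$ from a fixed point. Such a bound ensures completeness \cite[Theorem I]{FMS}. They also raised the issue of the respective roles of the Ricci and the sectional curvature.

Here we study \eqref{e_cmc} with no a priori bound, assuming only $\Ric_M\ge0$. Our first result, proved in Section \ref{s4}, describes every entire maximal graph at infinity.

\begin{thmI}
Let $(M^n,g_M)$ be complete with $\Ric_M\ge0$, and let $u$ be an entire solution of \eqref{e_cmc} with $H=0$. Then there is a harmonic function $h$ on $M$, unique up to an additive constant, such that
\[
u=h+o(r)\qquad\text{as } r\to\infty .
\]
Moreover, $\sup_M|\nabla h|=\sup_M|\nabla u|$ and
\begin{equation}\label{e_main}
|\nabla u-\nabla h|(x)\le C(n)\int_{\inf_M W}^{W(x)}\ln\frac2w\,dw,\qquad\forall x\in M.
\end{equation}
\end{thmI}

We note the following.
\begin{enumerate}[1)]
\item If $u\ge-o(r)$, then $h$ is constant by \cite{CY1}, and hence so is $u$. In particular, the half-space theorem holds whenever $\Ric_M\ge0$.
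\item If $u$ is not constant, then every tangent cone at infinity of $M$ splits off a line, by the theorem of Cheeger, Colding and Minicozzi \cite{CCM} applied to $h$.
\item For minimal graphs in Riemannian products, the half-space theorem is proved in \cite{CMMR,Di}, and the splitting of tangent cones for graphs of bounded gradient in \cite{CGMR}. In Theorem I the degenerate case $\inf W=0$ is allowed, and it does occur (Remark \ref{r_null}).
\end{enumerate}

In Section \ref{s5} this is used to reduce the Bernstein problem to a linear one.

\begin{thmII}
Let $(M^n,g_M)$ be complete with $\Ric_M\ge0$. The following are equivalent:
\begin{itemize}
\item[(B)] every entire maximal graph in $\mt$ is totally geodesic;
\item[(L)] every harmonic function on $M$ of at most linear growth is affine.
\end{itemize}
\end{thmII}

Property (L) is known to hold if $\Sec_M\ge0$, if $M$ is parabolic, or if some tangent cone at infinity of $M$ contains no line (Remark \ref{r_L}). The same property implies completeness, because it forces a primary bound (Section \ref{s6}).

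\begin{thmIII}
Let $(M^n,g_M)$ be complete with $\Ric_M\ge0$, and let $u$ be an entire solution of \eqref{e_cmc}, with $H\in\R$. Assume that either
\begin{enumerate}[(a)]
\item $M$ satisfies {\rm (L)}, or
\item $n=3$ and $H=0$.
\end{enumerate}
Then $u$ satisfies a primary bound \eqref{e_primary}, and its graph is complete.
\end{thmIII}

For immersed hypersurfaces, which are always taken connected, these results read as follows.

\begin{corI}
Let $(M^n,g_M)$ be complete, and let $\Sigma$ be a properly immersed spacelike hypersurface of $\mt$ with constant mean curvature $H$.
\begin{enumerate}[(1)]
\item If $\Sec_M\ge0$, then $\Sigma$ is complete. If in addition $H=0$, it is totally geodesic.
\item If $\Ric_M\ge0$, $H=0$ and $\Sigma$ lies in a half-space $\{t\ge t_0\}$ or $\{t\le t_0\}$, then its image is a slice.
\end{enumerate}
The same conclusions hold if properness is replaced by completeness.
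\end{corI}

Our method does not use the intrinsic geometry of the hypersurface. The usual route, through the Gauss equation and the Omori--Yau principle, needs both completeness and sectional curvature bounds. Instead, let $V^+(\cdot,\tau)$ and $V^-(\cdot,\tau)$ be the functions whose graphs lie at Lorentzian distance $\tau$ to the future and to the past of a maximal graph. We show in Section \ref{s3} that $V^+$ is superharmonic and $V^-$ is subharmonic, in the variables $(x,\tau)$ jointly, on the \emph{Riemannian} product $M\times(0,\infty)$. Their difference vanishes on the boundary, where its normal derivative is at most $2W$. Thus, a gradient estimate for \eqref{e_cmc} follows from the Hopf lemma for the Laplacian. The use of a superharmonic difference of two distance-type functions is borrowed from Cheeger and Gromoll \cite{CG} and Abresch and Gromoll \cite{AG}. Lorentz boosts, which we need in the last step, were already used by Ecker \cite{Ec} in his proof of the Bernstein theorem in $\LL^{n+1}$.

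Finally, in Section \ref{s7} we construct a complete metric on $\R^3$ with $\Ric>0$ for which (L), and therefore (B), fails. So, the theorem of Albujer and Al\'ias does not extend under $\Ric_M\ge0$ to any dimension $n\ge3$. For $n\ge4$, the failure of (L) goes back to Kasue and Washio \cite{KW}. We do not know whether entire graphs of constant mean curvature are complete in the cases not covered by Theorem III.

\section{Preliminaries}\label{s2}

\subsection{Background and notation}
From now on, $(M^n,g_M)$ is connected and complete, $n\ge2$ and $\Ric_M\ge0$. If $M$ is compact, every solution of \eqref{e_cmc} is constant, so we assume that it is not. The symbols $d$, $B_R(x)$, $\nabla$, $\Delta$ refer to $g_M$. We fix $o\in M$ and put $r=d(o,\cdot)$ and $B_R=B_R(o)$. Unless otherwise stated, $C$ denotes a positive constant depending only on $n$, which may change from line to line.

The metric induced on a spacelike graph is $g=g_M-du^2\ge W^2g_M$. Its future unit normal is $\nu=(\partial_t+\nabla u)/W$, and its second fundamental form is $\nabla^2u/W$. So, the equation in \eqref{e_cmc} can be written as
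\begin{equation}\label{e_trace}
\tr_g\nabla^2u=HW.
\end{equation}

If $h$ is affine and non-constant, the flow of $\nabla h$ splits $M=\R\times N$, $g_M=ds^2+g_N$, with $h=Ls$ for a constant $L>0$. In this case $\mt$ admits the \emph{boosts} $\Lambda_\beta$, $\beta>0$. These are the isometries which act trivially on $N$ and satisfy
\[
(t-s)\circ\Lambda_\beta=\beta\,(t-s),\qquad (t+s)\circ\Lambda_\beta=\beta^{-1}(t+s).
\]
The following facts are standard (compare \cite{AA,FMS}).

\begin{lemma}\label{l_graph}
(1) If a spacelike hypersurface $\Sigma$ of $\mt$ is complete or properly immersed, then the projection $\pi:(\Sigma,\pi^*g_M)\to M$ is a Riemannian covering. Thus, $\Sigma$ can be regarded as an entire graph over the complete manifold $(\Sigma,\pi^*g_M)$.

(2) If $M=\R\times N$ and $u$ is an entire solution of \eqref{e_cmc}, then $\Lambda_\beta$ maps its graph onto the graph of an entire solution $u_\beta$ with the same $H$. For each $\beta$, the values of $1+r$ at corresponding points are comparable.
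\end{lemma}

\begin{proof}
(1) On $\Sigma$ one has $g\le\pi^*g_M$ and $\pi^*g_M+dt^2\le2\pi^*g_M$. So, $\pi^*g_M$ is complete in both cases, and the local isometry $\pi$ is a covering.

(2) The image is properly embedded, so it covers $M$ by (1). The covering is injective, since no two points of an entire spacelike graph are joined by a timelike curve, and $\Lambda_\beta$ preserves this property. On either graph, $1+r$ is comparable with $1+|s|+|t|+r_N$, where $r_N$ is the distance in $N$ from a point, and $\Lambda_\beta$ changes this quantity by a bounded factor.
\end{proof}

\subsection{Relevant properties of harmonic functions}
Differential inequalities are understood in the barrier sense of Calabi \cite{Ca1}. That is, a continuous function $f$ satisfies $\cL f\le0$ if, for every point $p$ and every $\eps>0$, there is a smooth $\varphi\ge f$ near $p$ with $\varphi(p)=f(p)$ and $\cL\varphi(p)\le\eps$. Such inequalities can be added and obey the maximum principle. When $\cL$ is the Laplacian, $f$ is then superharmonic in the usual sense.

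On a complete manifold with $\Ric\ge0$ we use freely the Laplacian comparison, the Bishop--Gromov inequality and the Poincar\'e inequality on balls, as well as the following estimates, in which the center of the balls is arbitrary.
\begin{itemize}
\item[(F1)] If $F$ is harmonic on $B_R$, then $\sup_{B_{R/2}}|\nabla F|\le\frac CR\fint_{B_R}|F|$ \cite{CY1,LSc}. In particular, entire harmonic functions are Lipschitz if they are $O(r)$, and constant if they are $o(r)$.
\item[(F2)] If $f\ge0$ is continuous and superharmonic on $B_{8R}$, then $\fint_{B_R}f\le C\inf_{B_R}f$ \cite{SC1,SC2}.
\item[(F3)] If $f\ge0$ and $\di(\mathcal A\nabla f)\ge0$ on $B_R$, with $\mathcal A$ symmetric and $I\le\mathcal A\le KI$, then $\sup_{B_{R/2}}f\le C(n,K)\fint_{B_R}f$ \cite{SC1}.
\item[(F4)] For Lipschitz $f$, the heat semigroup satisfies $|\nabla P_Tf|\le\sup|\nabla f|$ and $2T|\nabla P_Tf|^2\le P_T(f^2)$ \cite{BGL}.
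\end{itemize}

We will mostly work on the Riemannian product
\[
\mh=M\times\R,\qquad \hat g=g_M+d\tau^2,
\]
which also has non-negative Ricci curvature. Its balls and its Laplacian are denoted by $\Bh_R$ and $\Dh$. A function $f$ on $M$ is regarded as a function on $\mh$ independent of $\tau$. For $x\in M$ and $q=(x,\tau_0)$, put
\[
\delta_x(f,R):=\min\Big\{\frac1R\fint_{\Bh_R(q)}|f-F|\ :\ F\text{ harmonic on }\Bh_R(q)\Big\}.
\]
The minimum exists by interior estimates and Fatou's lemma. It does not depend on $\tau_0$, and it does not change if a harmonic function is added to $f$. Parts (2) and (3) of the next lemma are the usual Campanato iteration.

\begin{lemma}\label{l_dini}
Let $f$ be a Lipschitz function on $M$, $x\in M$, $q=(x,\tau_0)$ and $R>0$.
\begin{enumerate}[(1)]
\item If $A^-\le f\le A^+$ on $\Bh_{9R}(q)$, where $A^+$ and $-A^-$ are continuous and superharmonic, then $\delta_x(f,R)\le\frac CR\inf_{\Bh_R(q)}(A^+-A^-)$.
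\item If $f$ is smooth near $x$, then $|\nabla f|(x)\le C\sum_{j\le0}\delta_x(f,2^jR)+\frac CR\fint_{B_R(x)}|f|$.
\item If $\sum_{j\ge0}\delta_x(f,2^j)<\infty$, then $f=h+o(r)$ for a Lipschitz harmonic function $h$ on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
All balls of $\mh$ are centered at $q$.

(1) On a smooth domain $\Omega$ with $\Bh_{8R}\subset\Omega\Subset\Bh_{9R}$, let $F$ be the harmonic function with boundary values $f$. Then $A^-\le F\le A^+$, so $|f-F|\le A^+-A^-$. Apply (F2) to $A^+-A^-$.

(2) Put $R_j=2^jR$ and $\delta_j=\delta_x(f,R_j)$, and let $F_j$ attain $\delta_j$. By (F1) and volume doubling,
\begin{equation}\label{e_step}
|\nabla F_{j+1}-\nabla F_j|\le C(\delta_j+\delta_{j+1})\qquad\text{on }\Bh_{R_j/2}.
\end{equation}
Harmonic coordinates provide a harmonic function near $q$ with the same $1$-jet as $f$. Comparing $F_j$ with it by means of (F1), we get $\delta_j=O(R_j)$ and $\nabla F_j(q)\to\nabla f(q)$ as $j\to-\infty$. Also, $|\nabla F_0|(q)\le C\delta_0+\frac CR\fint_{B_R(x)}|f|$ by (F1). Now sum \eqref{e_step} over $j<0$.

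(3) Take $R=1$ above. By \eqref{e_step}, $F_j-F_j(q)$ converges as $j\to\infty$ to a harmonic function $h$ on $\mh$, and $|\nabla h-\nabla F_j|\le C\sum_{i\ge j}\delta_i$ on $\Bh_{R_j/2}$. Hence, for some constants $c_j$,
\[
\fint_{\Bh_{R_j/2}}|f-h-c_j|=o(R_j).
\]
Then $h$ is Lipschitz, by (F1) applied to $h+c_j-f(q)$. As the integrands are uniformly Lipschitz, the Bishop--Gromov inequality gives $\sup_{\Bh_{R_j/4}}|f-h-c_j|=o(R_j)$. Evaluating at $q$ we find $c_j=o(R_j)$, so $f-h$ has sublinear growth on $\mh$. Finally, $\partial_\tau h$ is bounded and harmonic, thus constant, and it vanishes because $h(x,\tau)=o(\tau)$.
\end{proof}

\section{The parallel hypersurfaces of a graph}\label{s3}

For a $1$-Lipschitz function $u$ on $M$ and $(x,\tau)\in M\times[0,\infty)$, define
\begin{align*}
V^+(x,\tau)&:=\inf_{y\in M}\Big\{u(y)+\sqrt{d(x,y)^2+\tau^2}\Big\},\\
V^-(x,\tau)&:=\sup_{y\in M}\Big\{u(y)-\sqrt{d(x,y)^2+\tau^2}\Big\}.
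\end{align*}
The region between the graphs of $V^-(\cdot,\tau)$ and $V^+(\cdot,\tau)$ consists of the points of $\mt$ at Lorentzian distance at most $\tau$ from the graph of $u$. On the other hand, the square root is the Riemannian distance in $\mh$ from $(y,0)$ to $(x,\tau)$. So, $V^\pm$ are $1$-Lipschitz, and
\[
0\le\pm(V^\pm-u)\le\tau .
\]
A point $y$ where the infimum or the supremum is attained will be called a \emph{foot point} of $(x,\tau)$. Foot points need not exist.

\begin{proposition}\label{p_key}
Let $u$ be $1$-Lipschitz on $M$ and let $\Omega\subset M\times(0,\infty)$ be open. Assume that $u$ is a smooth solution of \eqref{e_cmc} near every foot point of every point of $\Omega$. Then
\[
\cL V^+\le0\quad\text{and}\quad\cL(-V^-)\le0\quad\text{on }\Omega,\qquad\text{where }\cL:=\Dh-|H|\,\partial_\tau .
\]
\end{proposition}

\begin{proof}
Changing $(u,H)$ into $(-u,-H)$ exchanges $V^+$ and $-V^-$. So, it suffices to consider $V^+$ at a point $p=(x,\tau)\in\Omega$.

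\smallskip
\noindent\emph{Case I: the infimum is attained at some $y$.}
Let $\sigma:[0,\ell]\to\mh$ be a unit minimizing geodesic from $(y,0)$ to $p$. The first variation of length gives $\hat g(\sigma'(0),\xi)=du(\xi)$ for all $\xi\in T_yM$. As $\tau>0$,
\begin{equation}\label{e_initial}
\sigma'(0)=\nabla u(y)+W(y)\,\partial_\tau .
\end{equation}
Let $\xi_1,\dots,\xi_n$ be a basis of $T_yM$ which is orthonormal for the induced metric $g=g_M-du^2$. The vectors $E_i=\xi_i-du(\xi_i)\sigma'(0)$ are orthogonal to $\sigma'(0)$, and
\[
\hat g(E_i,E_j)=g_M(\xi_i,\xi_j)-du(\xi_i)\,du(\xi_j)=\delta_{ij}.
\]
Extend them by parallel transport along $\sigma$. For small $a=(a_0,\dots,a_n)$, consider the field
\[
J_a(\rho)=\sum_{i=1}^na_iE_i(\rho)+\Big[\Big(1-\frac\rho\ell\Big)\sum_{i=1}^na_i\,du(\xi_i)+\frac\rho\ell\,a_0\Big]\sigma'(\rho)
\]
and the curve $\sigma_a(\rho)=\exp_{\sigma(\rho)}J_a(\rho)$. Since $J_a(0)=\sum a_i\xi_i$, this curve starts on the totally geodesic hypersurface $M\times\{0\}$. It ends at the point with normal coordinates $a$ with respect to the frame $\sigma',E_1,\dots,E_n$ at $p$. Therefore,
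\[
\varphi(\sigma_a(\ell)):=u(\sigma_a(0))+\operatorname{length}(\sigma_a)
\]
defines a smooth function $\varphi\ge V^+$ near $p$, with equality at $p$.

By the first variation formula, the linear part of $\varphi$ in these coordinates is $a_0$. So $\nabla\varphi(p)=\sigma'(\ell)$ and, by \eqref{e_initial}, $\partial_\tau\varphi(p)=W(y)$. In the second variation formula there are no boundary terms, because the transversal curves are geodesics, and the normal part of $J_a$ is parallel. Taking the trace and using \eqref{e_trace},
\[
\Dh\varphi(p)=\sum_{i=1}^n\nabla^2u(\xi_i,\xi_i)-\int_0^\ell\Ric_{\mh}(\sigma',\sigma')\,d\rho\le HW(y)\le|H|\,\partial_\tau\varphi(p).
\]

\smallskip
\noindent\emph{Case II: the infimum is not attained.}
Then a minimizing sequence $y_i$ diverges, and $V^+(p)=\lim\,(u(y_i)+d(x,y_i))$. Up to a subsequence, minimizing geodesics from $x$ to $y_i$ converge to a ray $\gamma$. For any $T>0$ and any $(x',\tau')$, the triangle inequality gives
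\[
V^+(x',\tau')\le\liminf_{i\to\infty}\big(u(y_i)+d(x',y_i)\big)\le V^+(p)+d(x',\gamma(T))-T .
\]
The right-hand side is smooth near $p$, does not depend on $\tau'$, and agrees with $V^+$ at $p$. Its Laplacian at $p$ is at most $(n-1)/T$, which is arbitrarily small.
\end{proof}

Our gradient estimate is the following form of the Hopf lemma.

\begin{lemma}\label{l_hopf}
Let $q=(x,20R)$. Assume that Proposition \ref{p_key} applies on $\Bh_{20R}(q)$, and that $u$ is smooth and spacelike near $x$. Let $\lambda\ge0$ satisfy $\lambda H=0$ and
\[
D:=V^+-V^--2\lambda\tau\ge0\qquad\text{on }\Bh_{20R}(q).
\]
Then $\inf_{\Bh_R(q)}D\le C(n,|H|R)\,R\,\big(W(x)-\lambda\big)$.
\end{lemma}

\begin{proof}
By scaling, assume $R=1$. Let $\mu$ be the infimum in the statement and $\rho$ the distance from $q$. Put $\alpha=n+20|H|$ and $\psi=\rho^{-\alpha}-20^{-\alpha}$. By the Laplacian comparison,
\[
\cL\psi\ge\alpha\rho^{-\alpha-2}\big(\alpha+1-n-|H|\rho\big)>0\qquad\text{for }1\le\rho\le20 .
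\]
As $\cL D\le0$, the maximum principle yields $D\ge\mu\psi$ on this annulus. In particular,
\[
D(x,\tau)\ge\mu\,\alpha\,20^{-\alpha-1}\,\tau\qquad\text{for small }\tau>0 .
\]
On the other hand, take $y=\exp_x(\mp\tau\nabla u/W)$ in the definition of $V^\pm(x,\tau)$. Then
\[
\pm\big(V^\pm(x,\tau)-u(x)\big)\le-\tau\frac{|\nabla u|^2}{W}+\frac\tau W+o(\tau)=\tau W(x)+o(\tau).
\]
So $D(x,\tau)\le2(W(x)-\lambda)\tau+o(\tau)$, and the result follows by letting $\tau\to0$.
\end{proof}

\begin{remark}
The translating solitons of \cite{FMS} satisfy $\tr_g\nabla^2u=c>0$. For them, Case I gives $\Dh V^+\le c\le\Dh V^-$, but the second inequality is lost in Case II. This happens for the incomplete grim reaper $u=\ln\cosh s$, where $V^-=|s|-\ln2$ for $\tau\ge1$.
\end{remark}

\section{Asymptotic behavior of entire maximal graphs}\label{s4}

In this section $H=0$. Fix $x\in M$, consider the cylinders $Z_R=\overline B_R(x)\times(0,R]$, and define two nonincreasing functions of $R$:
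\[
k(R):=\min_{\overline B_R(x)}W,\qquad\quad
\lambda(R):=\inf_{Z_R}\frac{\min\{V^+-u,\ u-V^-\}}{\tau}.
\]
Both measure how far the graph is from being lightlike. We show that their difference controls the distance from $u$ to harmonic functions, and that it is summable over dyadic scales.

\begin{lemma}\label{l_delta}
Let $u$ be $1$-Lipschitz on $M$. Assume that it is a smooth solution of \eqref{e_cmc}, with $H=0$, near $\overline B_R(x)$ and near every foot point of every point of $Z_{40R}$. Then
\[
\delta_x(u,2R)\le C\big(k(R)-\lambda(40R)\big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(40R)$ and $A^\pm=V^\pm\mp\lambda\tau$. In the interior of $Z_{40R}$ we have $A^-\le u\le A^+$, and $\pm A^\pm$ are superharmonic by Proposition \ref{p_key}. Choose $x'\in\overline B_R(x)$ with $W(x')=k(R)$, and let $q=(x,20R)$ and $q'=(x',20R)$. Both $\Bh_{20R}(q')$ and $\Bh_{18R}(q)$ lie in $Z_{40R}$, and $\Bh_R(q')\subset\Bh_{2R}(q)$. So, Lemmas \ref{l_dini}(1) and \ref{l_hopf} give
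\[
\delta_x(u,2R)\le\frac CR\inf_{\Bh_R(q')}(A^+-A^-)\le C\big(W(x')-\lambda\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{l_lambda}
Let $u$ be smooth and spacelike on $M$, and let $0<w\le1$. If $k(3R/w)\ge w$, then $\lambda(R)\ge w$.
\end{lemma}

\begin{proof}
Let $(x',\tau)\in Z_R$, $y\in M$ and $d=d(x',y)$. We have to show that $|u(y)-u(x')|+w\tau\le\sqrt{d^2+\tau^2}$. Take a minimizing geodesic from $x'$ to $y$. If $W\ge w$ along it, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e_cs}
|u(y)-u(x')|+w\tau\le\sqrt{1-w^2}\;d+w\tau\le\sqrt{d^2+\tau^2}.
\end{equation}
This covers the case $d\le2R/w$. Otherwise, $W\ge w$ on the initial arc of length $2R/w$, and so
\[
|u(y)-u(x')|\le d-\big(1-\sqrt{1-w^2}\big)\frac{2R}w\le d-wR\le d-w\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem I]
\emph{Step 1. Summability.} Let $j\in\mathbb Z$. By Lemma \ref{l_lambda}, any $w$ with $\lambda(40\cdot2^j)<w<k(2^j)$ belongs to the set
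\[
I_j:=\big\{w>0:\ k(120\cdot2^j/w)<w<k(2^j)\big\}\subset\big(\inf_MW,\ W(x)\big).
\]
Thus, Lemma \ref{l_delta} gives $\delta_x(u,2^{j+1})\le C|I_j|$. If $w\in I_i\cap I_j$, then $k(120\cdot2^i/w)<k(2^j)$, which forces $2^{j-i}<120/w$. Hence, each $w$ belongs to at most $1+\log_2(120/w)$ of these sets, and
\begin{equation}\label{e_sum}
\sum_{j\in\mathbb Z}\delta_x(u,2^j)\le C\int_{\inf_MW}^{W(x)}\ln\frac2w\,dw<\infty .
\end{equation}

\smallskip
\noindent\emph{Step 2. The function $h$.} By \eqref{e_sum} and Lemma \ref{l_dini}(3), $u=h+o(r)$ for a Lipschitz harmonic function $h$. By (F1), $h$ is unique up to a constant; in particular, $\nabla h$ does not depend on the choice of $x$. Apply Lemma \ref{l_dini}(2) to $f=u-h$ with $R=2^J$, and let $J\to\infty$. Together with \eqref{e_sum}, this proves \eqref{e_main}.

\smallskip
\noindent\emph{Step 3. Equality of the slopes.} Evaluating \eqref{e_main} along a sequence on which $W\to\inf W$, we obtain $\sup|\nabla h|\ge\sup|\nabla u|$. Conversely, $P_Th=h$ and (F4) give
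\[
|\nabla h|\le\sup|\nabla u|+\Big(\frac{P_T\big((h-u)^2\big)}{2T}\Big)^{1/2}.
\]
The last term tends to $0$ at each point as $T\to\infty$, because $h-u=o(r)$ and $P_T(r^2)\le r^2+2nT$.
\end{proof}

\section{Bernstein-type results}\label{s5}

The two implications of Theorem II are the next two propositions.

\begin{proposition}\label{p_affine}
If the function $h$ in Theorem I is affine, then $u-h$ is constant.
\end{proposition}

\begin{proof}
If $h$ is constant, then $\sup|\nabla u|=\sup|\nabla h|=0$. Otherwise, $M=\R\times N$ and $h=Ls$ with $0<L\le1$.

If $L<1$, choose $\beta$ so that $t\circ\Lambda_\beta=(t-Ls)/\sqrt{1-L^2}$. By Lemma \ref{l_graph}(2), $u_\beta=o(r)$. Then $u_\beta$ is constant by the previous case, which means that $u-Ls$ is constant.

It remains to exclude $L=1$. In this case $u_\beta=s+o(r)$ for every $\beta$, so \eqref{e_main} applied to $u_\beta$ gives
\begin{equation}\label{e_boosted}
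|\partial_su_\beta-1|\le C\int_0^{W_\beta}\ln\frac2w\,dw,\qquad\text{where } W_\beta=\sqrt{1-|\nabla u_\beta|^2}.
\end{equation}
Fix a point of the graph of $u$. As $\Lambda_\beta$ maps unit normals to unit normals, at the corresponding point of the graph of $u_\beta$ we have
\[
\frac{1-\partial_su_\beta}{W_\beta}=\beta\,\frac{1-\partial_su}{W},\qquad
\frac{1+\partial_su_\beta}{W_\beta}=\frac1\beta\,\frac{1+\partial_su}{W}.
\]
Therefore $W_\beta\to0$ and $\partial_su_\beta\to-1$ at these points as $\beta\to\infty$, which contradicts \eqref{e_boosted}.
\end{proof}

\begin{proposition}\label{p_exist}
Let $h$ be a harmonic function on $M$ with $|\nabla h|\le1$. For every sufficiently small $\eps>0$, there is an entire solution $u$ of \eqref{e_cmc} with $H=0$ such that
\[
|\nabla u-\eps\nabla h|\le C\eps^2\qquad\text{on }M.
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Solutions on balls.} Fix a smooth nondecreasing function $\chi:[0,\infty)\to[1,2]$ which equals $(1-z)^{-1/2}$ for $z\le1/4$ and is constant for $z\ge1/2$. The field $a(\xi)=\chi(|\xi|^2)\xi$ is the gradient of a convex function of $\xi$, and $I\le Da\le KI$ for a fixed $K$. By minimization, for each $R>0$ there is $v\in\eps h+W^{1,2}_0(B_R)$ with $\di a(\nabla v)=0$. It is smooth in $B_R$ by the De Giorgi--Nash theorem. Testing the equations of $v$ and $h$ with $v-\eps h$,
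\begin{align*}
\int_{B_R}|\nabla(v-\eps h)|^2&\le\int_{B_R}\big\langle a(\nabla v)-a(\eps\nabla h),\nabla(v-\eps h)\big\rangle\\
&=\int_{B_R}\big\langle\eps\nabla h-a(\eps\nabla h),\nabla(v-\eps h)\big\rangle .
\end{align*}
Since $|\eps\nabla h-a(\eps\nabla h)|\le C\eps^3$, we get
\begin{equation}\label{e_energy}
\fint_{B_R}|\nabla(v-\eps h)|^2\le C\eps^6 .
\end{equation}
Put $\mathcal A=Da(\nabla v)$. The identity $\di(\nabla_XY)=X(\di Y)+\tr(\nabla Y\circ\nabla X)+\Ric(X,Y)$, applied to $X=\nabla v$ and $Y=a(\nabla v)$, reads
\[
\tfrac12\di\big(\mathcal A\nabla|\nabla v|^2\big)=\tr\big(\mathcal A\,(\nabla^2v)^2\big)+\chi\Ric(\nabla v,\nabla v)\ge0 .
\]
So, (F3) and \eqref{e_energy} give $|\nabla v|\le C_1\eps$ on $B_{R/2}$, with $C_1=C_1(n)$. We take $C_1\eps\le1/2$, so that $v$ solves \eqref{e_cmc} with $H=0$ on $B_{R/2}$.

\smallskip
\noindent\emph{Step 2. An estimate independent of $R$.} Extend $v|_{B_{R/4}}$ to a $\frac12$-Lipschitz function $\tilde v$ on $M$, and define $V^\pm$, $k$ and $\lambda$ by means of $\tilde v$, with a center $x\in B_{R/8}$. Now the extrema defining $V^\pm(x',\tau)$ are attained, and every foot point $y$ satisfies $d(x',y)\le2\tau$. So, for $\rho\le R/2000$, the foot points of $Z_{40\rho}$ lie in $\overline B_{120\rho}(x)\subset B_{R/4}$, and \eqref{e_cs} shows that $\lambda(40\rho)\ge k(128\rho)$. By Lemma \ref{l_delta},
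\[
\delta_x(\tilde v,2\rho)\le C\big(k(\rho)-k(2^7\rho)\big).
\]
The sum of the right-hand sides over $\rho=2^jR/2000$, $j\le0$, telescopes. It is at most $C\eps^2$, because $1-C_1^2\eps^2\le k\le1$. Apply Lemma \ref{l_dini}(2), with radius $R/1000$, to $\tilde v-\eps h$ minus its mean on $B_{R/1000}(x)$. The last term there is at most $C\eps^3$, by \eqref{e_energy}, volume doubling and the Poincar\'e inequality. Thus,
\[
|\nabla v-\eps\nabla h|\le C\eps^2\qquad\text{on }B_{R/8}.
\]
By interior elliptic estimates, $v-v(o)$ converges smoothly on compact sets along a sequence $R\to\infty$. The limit is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem II]
Theorem I and Proposition \ref{p_affine} show that (L) implies (B). If (L) fails, by (F1) there is a non-affine harmonic function $h$ with $|\nabla h|\le1$. By the Bochner formula, $|\nabla h|$ is not constant. For small $\eps$, the solution in Proposition \ref{p_exist} then has non-constant $|\nabla u|$, so it is not affine.
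\end{proof}

\begin{remark}[Known cases of (L)]\label{r_L}
If $M$ is parabolic, for instance if $n=2$, and $h$ is Lipschitz and harmonic, then the bounded subharmonic function $|\nabla h|^2$ is constant. So, $h$ is affine by the Bochner formula.

In general, write $M=\R^m\times N$, where $N$ contains no line \cite{CG}. The derivatives of $h$ along $\R^m$ are bounded and harmonic, hence constant. Thus, (L) holds if and only if every Lipschitz harmonic function on $N$ is constant. By \cite{CCM}, this is the case if some tangent cone at infinity of $N$ contains no line. When $\Sec_M\ge0$, a line in the tangent cone would produce a line in $N$, so (L) holds (see \cite{Ka}, and \cite{ABFP} for a complete proof).
\end{remark}

\section{Completeness results}\label{s6}

We first need the analogue of Proposition \ref{p_affine} for $H\ne0$. It starts with a comparison with hyperboloids which is classical in $\LL^{n+1}$ (see \cite{Tr,BSS}).

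\begin{lemma}\label{l_cmc}
No entire solution of \eqref{e_cmc} with $H\neq0$ satisfies $u=h+o(r)$ with $h$ affine.
\end{lemma}

\begin{proof}
We may assume $H>0$. Put $\ell=2n/H$, fix $x\in M$ and let $d_x=d(x,\cdot)$. The graph of $\sqrt{\ell^2+d_x^2}$ has mean curvature $\di(d_x\nabla d_x)/\ell\le H/2$. Hence $u-\sqrt{\ell^2+d_x^2}$ has no local maximum (at cut points, use Calabi's upper barriers for $d_x$). It follows that $\max_{\partial B_R(x)}u\ge u(x)+R-\ell$ for all $R>0$. As $u$ is $1$-Lipschitz, a limit of minimizing geodesics towards these maximum points is a ray $\gamma$ from $x$ with
\begin{equation}\label{e_ray}
u(\gamma(\rho))\ge u(x)+\rho-\ell,\qquad\forall\rho\ge0 .
\end{equation}

Suppose that $u=h+o(r)$ with $h$ affine. By \eqref{e_ray}, $h$ is not constant, so $M=\R\times N$ and $h=Ls$. Here $L\le1$, because $u$ is $1$-Lipschitz. Then \eqref{e_ray} forces $L=1$ and $\gamma'=\partial_s$. For any $x'\in M$,
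\[
u(x')\ge u(x)-\ell+\lim_{\rho\to\infty}\big(\rho-d(x',\gamma(\rho))\big)=u(x)-\ell+s(x')-s(x).
\]
As $x$ is arbitrary, $\osc_M(u-s)\le\ell$. The same argument applies to each $u_\beta=s+o(r)$, and so
\[
\beta\,\osc_M(u-s)=\osc_M(u_\beta-s)\le\ell,\qquad\forall\beta>0 .
\]
Therefore $u-s$ is constant, which contradicts $|\nabla u|<1$.
\end{proof}

\begin{theorem}\label{t_dichotomy}
Let $u$ be an entire solution of \eqref{e_cmc}. Then either $u$ satisfies a primary bound \eqref{e_primary}, or $u=h+o(r)$ for a non-affine Lipschitz harmonic function $h$.
\end{theorem}

\begin{proof}
Put $k(R)=\min_{\overline B_R}W$, and assume that $G=1/k$ does not give a primary bound, that is,
\begin{equation}\label{e_fail}
\sum_{j\ge0}2^jk(2^j)<\infty .
\end{equation}
In particular, $u$ is not affine. If $H=0$, Theorem I and Proposition \ref{p_affine} conclude the proof. So let $H\ne0$, and allow the constants to depend on $H$. By Lemmas \ref{l_dini}(3) and \ref{l_cmc}, and by \eqref{e_fail}, it is enough to show that
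\begin{equation}\label{e_goal}
\delta_o(u,R)\le CR\,k(R/2)\qquad\text{for large }R .
\end{equation}

Write $k=k(R/2)$, so that $Rk\to0$, and choose $x\in\overline B_{R/2}$ with $W(x)=k$. Lemma \ref{l_hopf}, with radius $1$ and $\lambda=0$, provides a point $(x',\tau')$ with $d(x,x')\le1$ and $\tau'\ge19$ at which $V^+-V^-\le Ck$. Hence, there are points $y^\pm\in M$, at distances $d_\pm$ from $x'$, such that
\begin{equation}\label{e_far}
\pm\big(u(y^\pm)-u(x')\big)+\sqrt{d_\pm^2+\tau'^2}\le Ck .
\end{equation}
As $u$ is $1$-Lipschitz, $\sqrt{d_\pm^2+\tau'^2}-d_\pm\le Ck$. So, for large $R$, we have $d_\pm\ge1/(Ck)\ge20R$. Then $d(\cdot,y^\pm)\ge d_\pm/2$ on $B_{9R}$, and $\Delta d(\cdot,y^\pm)\le2C_2k$ there, for some $C_2=C_2(n,H)$. On $\Bh_{9R}((o,0))$, define
\[
A^\pm:=u(y^\pm)\pm\Big[d(\cdot,y^\pm)+C_2k\,(81R^2-\tau^2)\Big].
\]
The functions $\pm A^\pm$ are superharmonic, and $A^-\le u\le A^+$. By \eqref{e_far}, $A^+-A^-\le CkR^2$ at the point $(x',0)\in\Bh_R((o,0))$. Thus, \eqref{e_goal} follows from Lemma \ref{l_dini}(1).
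\end{proof}

For maximal graphs, there is also an unconditional bound.

\begin{proposition}\label{p_growth}
Let $n\ge3$ and let $u$ be an entire solution of \eqref{e_cmc} with $H=0$. Then $1/W=O(r^{n-2}\ln r)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Let $h$ be as in Theorem I. If $h$ is affine, then $W$ is constant by Proposition \ref{p_affine}. Otherwise, $1-|\nabla h|^2\ge0$ is superharmonic and non-constant, hence positive. The function $r^{2-n}$ is subharmonic away from $o$ and tends to $0$ at infinity. So, the maximum principle and \eqref{e_main} give, for some $c>0$ and all $r\ge1$,
\[
c\,r^{2-n}\le1-|\nabla h|^2\le W^2+2|\nabla u-\nabla h|\le CW\ln\frac2W .
\]
This implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem III]
In case (a), the primary bound follows from Theorem \ref{t_dichotomy}. In case (b), Proposition \ref{p_growth} allows us to take for $G(R)$ a multiple of $(2+R)\ln(2+R)$. Finally, $g\ge G(r)^{-2}g_M$, so every divergent curve has infinite length, as in \cite[Theorem I]{FMS}.
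\end{proof}

\begin{proof}[Proof of Corollary I]
By Lemma \ref{l_graph}(1), $\Sigma$ is an entire graph over a Riemannian covering of $M$, which satisfies the same curvature hypothesis. Part (1) follows from Remark \ref{r_L} and Theorems II and III. Part (2) is the first item after Theorem I.
\end{proof}

\section{An illustrative example}\label{s7}

We finish by showing that $\Sec_M\ge0$ cannot be replaced by $\Ric_M>0$ in the Bernstein theorem, even for $n=3$. By Theorem II, it suffices to construct a complete $3$-manifold with $\Ric>0$ and a non-affine Lipschitz harmonic function.

\subsection{The background metric}
Let $N=\R^2$, endowed with the complete metric given in polar coordinates by
\[
g_N=d\rho^2+\eta(\rho)^2d\theta^2,\qquad\eta(0)=0,\quad\eta'(\rho)=\tfrac34+\tfrac14(1+\rho^2)^{-1/4}.
\]
As $\eta$ is concave and $\frac34\le\eta'\le1$, we have $\frac34\le\rho\eta'/\eta\le1$. On $\R\times N$, consider
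\[
g_0=ds^2+g_N,\qquad Q=1+s^2+\rho^2,\qquad\phi=Q^{-1/4},\qquad\mu=Q^{-5/4}.
\]
The Gauss curvature of $N$ satisfies
\begin{equation}\label{e_K}
K_N=-\eta''/\eta\ge\tfrac18(1+\rho^2)^{-5/4}\ge\mu/8 .
\end{equation}
With respect to $g_0$, one has $|\nabla Q|^2\le4Q$, $0\le\nabla^2Q\le2g_0$ and $\Delta_0Q=4+2\rho\eta'/\eta\ge11/2$. Therefore,
\begin{equation}\label{e_phi}
|\nabla\phi|^2+|\nabla^2\phi|\le C\mu,\qquad
\Delta_0\phi=-\frac\mu4\Big(\Delta_0Q-\frac54\,\frac{|\nabla Q|^2}Q\Big)\le-\frac\mu8 .
\end{equation}

\subsection{The perturbed metric}
For small $\eps>0$, put $f=1+\eps\phi$ and
\[
g_\eps=f^2ds^2+f\,g_N .
\]
This metric is complete, since $g_\eps\ge g_0$. Its volume element is $f^2$ times that of $g_0$, and the gradient of $s$ is $f^{-2}\partial_s$. So, $s$ is harmonic for $g_\eps$. The norm of its gradient is $1/f$, which is bounded and not constant. Thus, $s$ is Lipschitz and not affine.

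\subsection{Positivity of the Ricci curvature}
The tensors $ds^2$ and $g_N$ are $g_0$-parallel. So, by \eqref{e_phi}, the difference $\Gamma$ of the two Levi-Civita connections satisfies $|\Gamma|^2\le C\eps^2\mu$ and $|\nabla\Gamma|\le C\eps\mu$. Hence,
\begin{equation}\label{e_ric}
|\Ric_{g_\eps}-K_Ng_N|\le C\eps\mu .
\end{equation}
In the direction of $\partial_s$, the Bochner formula for the harmonic function $s$ is more precise:
\[
f^{-4}\Ric_{g_\eps}(\partial_s,\partial_s)=\tfrac12\Delta_{g_\eps}f^{-2}-|\nabla^2s|_{g_\eps}^2=-\eps\Delta_0\phi+O(\eps^2\mu)\ge\frac{\eps\mu}{16}.
\]
Together with \eqref{e_K} and \eqref{e_ric}, this gives, for $X=b\,\partial_s+Y$ with $Y$ tangent to $N$ and for small $\eps$,
\[
\Ric_{g_\eps}(X,X)\ge\mu\Big(\frac\eps{16}b^2-C\eps|b||Y|+\frac1{16}|Y|^2\Big)\ge\frac{\eps\mu}{32}\,g_0(X,X).
\]
Taking Theorems II and III into account, we have proved the following.

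\begin{proposition}
For small $\eps>0$, the manifold $(\R^3,g_\eps)$ is complete and has positive Ricci curvature. It carries entire maximal graphs which are not totally geodesic, and all of them are complete.
\end{proposition}

Products with $\R^{n-3}$ show that (B) can fail under $\Ric_M\ge0$ for every $n\ge3$.

\begin{remark}[The degenerate case occurs]\label{r_null}
As in \cite{KW,CGMR}, consider a warped product $g_\eps+F^2dz^2$ on $\R^3\times\R$, where now $F=1+\eps'\phi$. Its Ricci tensor is $\Ric_{g_\eps}-F^{-1}\nabla^2F-F\Delta F\,dz^2$, with derivatives taken in $g_\eps$. By the estimates above, it is positive for $0<\eps'\ll\eps$. The function $u=z$ solves \eqref{e_cmc} with $H=0$, and $|\nabla u|=1/F$ has supremum $1$.
\end{remark}

\begin{remark}[A vacuum example]
Li \cite{Li} constructed a complete Ricci-flat K\"ahler metric on $\mathbb C^3$ for which $z_1^2+z_2^2+z_3^2$ has linear growth. The real part of this function is harmonic and non-constant, and it is not affine because it has a critical point. By Theorem II, the Bernstein property fails in the corresponding Ricci-flat Lorentzian product.
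\end{remark}

\end{document}
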